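\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Deterministic Blackbox Radical Membership for\\ Polynomials of Small Transcendence Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
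\maketitle

\begin{abstract}
Let $f_1,\dots,f_m,g$ be blackbox polynomials of degree at most $d$ in $n$ variables, and let the $f_i$ have transcendence degree $r$.
Garg and Saxena (2020) gave a randomized test for $g\in\sqrt{\ideal{f_1,\dots,f_m}}$ that takes time polynomial in $n$, $m$ and $d^r$.
We give a {\em deterministic} test that takes time $m^2\,n^{d+O(1)}\,2^{O(d^3r)}$, over the rationals and over finite fields of any fixed characteristic.
For every fixed $d$, their theorem therefore holds without randomness.
The exponent of $n$ is optimal up to an additive constant, so the restriction to bounded degree is necessary.
As a special case, the complex solvability of $O(\log n)$ equations of bounded degree is decidable in deterministic polynomial time.

The structural result is an explicit family of $n^d2^{O(d^3s)}$ substitutions, of degree $d+2$ in $O(d^2s)$ variables, such that every solvable system of $s$ equations of degree $d$ stays solvable under one of them.
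It holds in all characteristics, and is proved by Fourier analysis over large finite fields.
\end{abstract}

\section{Introduction}

The {\em radical membership} problem asks whether a polynomial $g$ vanishes at every common root of $f_1,\dots,f_m$ over an algebraically closed field.
The case $g=1$ is Hilbert's Nullstellensatz (HN).
Both problems are NP-hard, and the general algorithms take time exponential in the number $n$ of variables.

Garg and Saxena \cite{GS} showed that the exponent can be the transcendence degree $r$ of the $f_i$ instead.
For blackboxes of degree at most $d$, their Monte Carlo algorithm runs in time polynomial in $n$, $m$ and $d^r$.
Each component of the zeroset has codimension at most $r$, so a random $r$-dimensional affine subspace meets it, and the problem can be solved inside that subspace.
The bad subspaces lie on a hypersurface whose degree can be exponential in $r$, in a space of dimension about $nr$.
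General-purpose hitting sets for such a hypersurface are far too large.

In this work we remove the randomness.

\emph{For every fixed degree $d$, blackbox radical membership can be decided deterministically in time polynomial in $n$, $m$ and $2^r$.}

The random subspace is replaced by a short list of low-degree parametrized varieties, which does not depend on the input.

\emph{There is an explicit list of $n^d2^{O(d^3s)}$ maps $\bA^{O(d^2s)}\to\bA^n$ of degree $d+2$, whose images together meet every nonempty variety defined by $s$ equations of degree $d$.}

\subsection{Previously known results}

{\bf Nullstellensatz.}
The effective Nullstellensatz \cite{Kol,Jel} reduces HN to a linear system of exponential size.
Koiran \cite{Koi} placed HN over $\bC$ in AM under the generalized Riemann Hypothesis.
Andrews, Garg and Schost \cite{AGS} recently placed HN and radical membership in the counting hierarchy, over $\bQ$ and over finite fields.
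Over $\bQ$, algorithms for the existential theory of the reals give deterministic time $d^{O(n)}$ \cite{Ren}.
These results do not give polynomial time when $r$ is small and $n$ is large.

{\bf Few equations.}
Barvinok \cite{Bar} showed that a fixed number of homogeneous real quadratic equations can be tested for a nontrivial root in polynomial time.
Grigoriev and Pasechnik \cite{GP} handle $s$ arbitrary real quadratic equations, and hence complex ones, in deterministic time $n^{O(s)}$.

{\bf Explicit variable reduction.}
Rank condensers \cite{GR,FS} give explicit subspaces in general position with respect to a linear variety.
Guo \cite{Guo} extended this to varieties of bounded degree.
For codimension $r$ and degree $d^r$, the bound on the size of his families is $n^{O(rd^r)}$.
The improved families of Andrews and Garg \cite{AG} have size exponential in the codimension of the subspaces, which is $n-r$ here.
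The faithful homomorphisms of \cite{BMS} preserve transcendence degree, but they need not preserve solvability.

In these deterministic bounds the exponent of $n$ grows with the number of equations, or with $r$.
We know of no earlier deterministic algorithm with running time $2^{O(r)}\mathrm{poly}(n,m)$, even for $d=2$.

\subsection{Our results}

The coefficients of the input lie in a field $k_0$, with algebraic closure $k$.
Time counts field operations and blackbox calls.
Over $\bQ$ the operations include comparisons, and in characteristic $p$ they include $p$-th roots.
As in \cite{GS}, a blackbox over a small finite field may be evaluated on an extension field.

\begin{theorem}[Radical membership]\label{thm:main}
Let $k_0$ be $\bQ$, or a finite field of fixed characteristic.
Let $f_1,\dots,f_m,g\in k_0[x_1,\dots,x_n]$ be blackboxes of degree at most $d$, with $\trdeg(f_1,\dots,f_m)\le r$, where $d,r\ge1$.

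Then one can decide deterministically whether $g\in\sqrt{\ideal{f_1,\dots,f_m}}$ in time
\[
m^2\cdot n^{d+O(1)}\cdot 2^{O(d^3r)}.
\]
The algorithm does not need to know $r$.
\end{theorem}

\noindent\textbf{Remarks:}

\textbf{(1)} For each fixed $d\ge2$ this is polynomial in $n$, $m$ and $d^r$, which is the bound that \cite{GS} obtains with randomness.

\textbf{(2)} The characteristic $p$ enters only as a factor $p^{O(d^2r)}$; all other constants are absolute.
If $p$ is not fixed, or $k_0$ is any other field in which we can list distinct elements, the proof gives time $m^2n^{d+O(1)}2^{O(d^3r^2)}$.

\textbf{(3)} A 3-CNF formula in $r$ variables is a system of degree three and transcendence degree $r$.
So for $d\ge3$ the dependence on $r$ cannot be $2^{o(r)}$, unless the exponential time hypothesis fails.

\smallskip
The algorithm rests on the following statement, which has no restriction on the characteristic.

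\begin{theorem}[Variable reduction]\label{thm:hit}
Let $k$ be any algebraically closed field, let $n,d,s\ge1$, and put $\ell:=d(d+2)s$.
There is an explicit family $\cG(n,d,s)$ of at most $n^d2^{O(d^3s)}$ polynomial maps $G:\bA^\ell\to\bA^n$, each of degree at most $d+2$, with the following property.

If $h_1,\dots,h_s\in k[x_1,\dots,x_n]$ have degree at most $d$ and have a common root, then $h_1\circ G,\dots,h_s\circ G$ have a common root for some $G\in\cG(n,d,s)$.
\end{theorem}

\noindent\textbf{Remarks:}

\textbf{(1)} The proof also gives a family of {\em linear} maps with this property.
For fixed $d$ it has $n^d\,\mathrm{poly}(s)$ members, each in $O(s^{d+1})$ variables.

\textbf{(2)} Applying the theorem to every fibre of $\vh=(h_1,\dots,h_s)$ shows that the image of $\vh$ is the union of the images of the maps $\vh\circ G$.
In particular, some $G$ preserves the transcendence degree of $\vh$, in every characteristic.

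\smallskip
A folklore dimension count shows that the factor $n^d$ is unavoidable, already for $m=1$ and $g=1$.

\begin{proposition}[Lower bound]\label{prop:lb}
A deterministic algorithm that decides whether a blackbox polynomial of degree at most $d$ has a root must, on some input, read at least $\binom{n+d}{d}-1$ elements of $k_0$.
Here a value in an extension of degree $e$ counts as $e$ elements.
\end{proposition}

So for degrees $2\le d\le n$, deterministic time polynomial in $n$, $m$ and $d^r$ is possible exactly when $d$ is bounded.

\smallskip
\noindent\textbf{A motivating example} is a system of $O(\log n)$ cubic equations in $n$ variables with integer coefficients.
Theorem~\ref{thm:main} decides in deterministic polynomial time whether it has a complex root, and this holds for bit complexity too.
The algorithm of \cite{GS} needs randomness for this, and that of \cite{GP} takes time $n^{O(\log n)}$ even for quadrics.

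\subsection{Proof ideas}

\textit{Pf.~idea Theorem~\ref{thm:main}:}
With few generators, we try each substitution of Theorem~\ref{thm:hit} and solve the resulting small system.
With many generators, we read them one at a time and keep at most $2r+2$ linear combinations that have the same zeroset.
Each update is verified using the first case.

\smallskip
\textit{Pf.~idea Theorem~\ref{thm:hit}:}
We specialize to a huge finite field $\bF_q$, which appears only in the analysis.
There the roots have density at least $q^{-sd}$, so any distribution that fools degree-$d$ polynomials with smaller error must hit a root.
Viola \cite{Vio}, building on \cite{BV,Lov}, showed that a sum of $d$ small-bias distributions fools such polynomials.
We use this to go from $\mathrm{poly}(s)$ variables to $O(s)$ variables, by a map of bounded degree.

The main step comes before that, and goes from $n$ variables to $\mathrm{poly}(s)$ variables by a linear map.
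A proper subspace never has small bias, so Viola's theorem does not apply to it.
His induction, however, only needs the annihilator of the subspace to carry little Fourier mass of the polynomial phases that arise.
We prove this for most subspaces of a rank condenser.
The large Fourier coefficients are confined to a space of dimension independent of $n$, which the condenser avoids.
The remaining mass is controlled by a polynomial of lower degree.

\section{Notation and preliminaries}

\subsection{Notation}
We write $\bA^n$ for affine space over $k$, $\vh$ for a list $h_1,\dots,h_s$, and $V(\vh)$ for its zeroset.

For a finite field $\bF=\bF_q$ of characteristic $p$, fix a nontrivial additive character $\psi$.
Expectations are uniform unless a distribution is named.
For a function $\varphi:\bF^n\to\bC$ of absolute value one, put
\[
\widehat\varphi(\xi):=\E_x\varphi(x)\psi(-\xi\cdot x),\qquad
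\nu_\varphi(\xi):=|\widehat\varphi(\xi)|^2,\qquad
\varphi^{a,b}(x):=\varphi(x+a)\overline{\varphi(x+b)}.
\]
By Parseval's identity, $\nu_\varphi$ is a probability measure.
For a random vector $Z\in\bF^n$, put
\[
\err_Z(\varphi):=\Big|\E_Z\varphi(Z)-\E_x\varphi(x)\Big|.
\]
The {\em bias} of $Z$ is $\max_{\xi\ne0}|\E\psi(\xi\cdot Z)|$.

\subsection{Algebraic-geometry facts}

\begin{theorem}[Warning's second theorem \cite{War}]\label{thm:warning}
If $s$ polynomials over $\bF_q$ of degree at most $d$ have a common root in $\bF_q^n$, then they have at least $q^{n-sd}$ common roots in $\bF_q^n$.
\end{theorem}

\begin{theorem}[Consequences of B\'ezout's inequality]\label{thm:bezout}
\leavevmode
\begin{enumerate}
\item {\em \cite[8.48]{BCS}, \cite[Sec.~2.2]{GS}} If the coordinates of a polynomial map have degree at most $e$ and transcendence degree $\rho$, then the closure of its image has dimension $\rho$ and degree at most $e^\rho$.
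\item {\em \cite[Prop.~2.3]{HS}} If $C\subseteq\bA^s$ is a nonempty variety and $B\subset k$ is finite and nonempty, then $|C\cap B^s|\le\deg C\cdot|B|^{\dim C}$.
\end{enumerate}
\end{theorem}

The next lemma comes from the classical fact that a variety with few low-degree equations is covered by lines.

\begin{lemma}[Sparse roots]\label{lem:sparse}
If $s$ polynomials of degree at most $D$ have a common root over $k$, then they have one with at most $sD$ nonzero coordinates.
\end{lemma}
\begin{proof}
Take a root $a$ of smallest support, and set the variables outside the support to zero.
Suppose that more than $sD$ variables remain.
Write $h_i(a+\tau v)=\sum_{j=1}^D\tau^jh_{ij}(v)$, with $h_{ij}$ homogeneous of degree $j$.
These $sD$ forms have a common zero $v\ne0$.
Then $a+\tau v$ is a root for every $\tau$, and for some $\tau$ it has smaller support than $a$.
\end{proof}

We also need to solve small systems deterministically.

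\begin{lemma}[Small systems]\label{lem:small}
Given the coefficients of $s$ polynomials of degree at most $D$ in $\ell$ variables, one can decide deterministically whether they have a common root over $k$.
The time is $s(2D)^{O(\ell)}$ over $\bQ$, and $p^{O(\ell+sD)}$ over a finite field of characteristic $p$.
\end{lemma}

Over $\bQ$, the sum $\sum_i|h_i|^2$ is one real polynomial of degree at most $2D$ in $2\ell$ real variables.
Renegar's algorithm \cite[Thm.~1.1]{Ren} tests it for a real zero in $(2D)^{O(\ell)}$ operations, with bit complexity polynomial in this bound and the coefficient size.
The finite field case is proved in Appendix~\ref{app:small}.

\subsection{Pseudorandomness facts}
The two lemmas here are known, and we include their short proofs.
The first underlies the rank condenser of Forbes and Shpilka \cite{FS}; see also \cite{GK}.

\begin{lemma}[Folded Wronskian]\label{lem:wronskian}
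Let $\omega\neq0$ have multiplicative order at least $n$, and let $\xi_1,\dots,\xi_\rho$ be linearly independent univariate polynomials of degree less than $n$.
Then $\det\big(\xi_a(\omega^bT)\big)_{1\le a\le\rho,\ 0\le b<\rho}$ is a nonzero polynomial of degree at most $\rho(n-1)$.
\end{lemma}
\begin{proof}
After a change of basis, the $\xi_a$ are monic of distinct degrees $e_a$.
The coefficient of $T^{\sum e_a}$ is then the Vandermonde determinant of the distinct elements $\omega^{e_a}$.
\end{proof}

The second is a form of the inductive step in \cite{Vio}.

\begin{lemma}[Viola's step]\label{lem:viola}
Let $Y,Z\in\bF^n$ be independent random vectors.
Let $Y_0,Y_0'$ be copies of $Y$, and let $Y_1,Y_1'$ be uniform, all four independent.
Then, for $|\varphi|=1$,
\[
\err_{Z+Y}(\varphi)^2\ \le\ \sum_{\xi\ne0}\nu_\varphi(\xi)\,|\E\psi(\xi\cdot Y)|^2\ +\sum_{a,b\in\{0,1\}}\ \E_{Y_a,Y'_b}\err_Z\big(\varphi^{Y_a,Y'_b}\big).
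\]
\end{lemma}
\begin{proof}
Put $Q(x):=|\E_Y\varphi(x+Y)-\widehat\varphi(0)|^2$.
By Cauchy--Schwarz, the left side is at most $\E_ZQ(Z)$.
By Parseval, the first sum on the right equals $\E_xQ(x)$.
Since $\widehat\varphi(0)=\E\varphi(x+Y_1)$, we have $Q(x)=\sum_{a,b}(-1)^{a+b}\E\varphi^{Y_a,Y'_b}(x)$.
Hence the second sum bounds $|\E_ZQ(Z)-\E_xQ(x)|$.
\end{proof}

\section{Main Results}

Fix $n,d,s\ge1$, and set
\[
K:=4^d(sd+1),\qquad M:=(3K)^{d+1},\qquad R:=6K.
\]
The construction uses an element $\omega\ne0$ of multiplicative order at least $\max(n,2R)$, and a set $S$ of $4^ddnM+1$ field elements.
For a field element $t$, define the $n\times M$ matrix
\[
A_t:=\big((\omega^bt)^i\big)_{0\le i<n,\ 0\le b<M}.
\]
We first show that the column space of $A_t$ behaves, for most $t$, like a small-bias distribution in Lemma~\ref{lem:viola}.
The subsections after that prove the three stated results.

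\subsection{Fourier mass on the annihilator of a subspace}

In this subsection we work over $\bF=\bF_q$, with $\omega\in\bF$, and $q$ is sufficiently large in terms of $n,d,s$.
Put
\[
N_t:=\{\xi\in\bF^n:\ \xi\ne0,\ \xi A_t=0\}.
\]
Identify $\xi$ with the polynomial $\sum_i\xi_iT^i$.
Then $\xi A_t=0$ says that $\xi(\omega^bt)=0$ for all $b<M$.
If a subspace of dimension at most $M$ contains an element of $N_t$, then $t$ is a root of the determinant in Lemma~\ref{lem:wronskian}, formed from a basis of that subspace.
Therefore
\begin{equation}\label{eq:condense}
\text{a subspace of dimension at most $M$ meets $N_t$ for fewer than $nM$ values of $t$.}
\end{equation}

For $0\le j\le d$, a {\em family of order $j$} is a polynomial $H(x,w)$ over $\bF$ that has total degree at most $d+1$, and degree at most $j$ in $x=(x_1,\dots,x_n)$.
The number of parameters $w$ is arbitrary.
We write $\varphi_w(x):=\psi(H(x,w))$ and $\nu_w:=\nu_{\varphi_w}$.
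If $j\ge1$ and $L,L'$ are linear maps into $\bF^n$, then
\begin{equation}\label{eq:derived}
H(x+Ly,w)-H(x+L'y',w)
\end{equation}
is a family of order $j-1$, with parameters $(w,y,y')$.

Call $t\in\bF$ {\em bad} for $H$ if
\[
\Pr_w\big[\text{some $\xi\in N_t$ has }\nu_w(\xi)\ge q^{-K}\big]\ \ge\ q^{-K}.
\]
The next lemma is the core of the argument.
Its sampling step is in the spirit of \cite{BV}, where a biased polynomial is recovered from a few of its derivatives.

\begin{lemma}[Large coefficients]\label{lem:heavy}
Fewer than $nM$ values of $t$ are bad for a given family $H$.
\end{lemma}
\begin{proof}
Suppose that $t_1,\dots,t_J$ are distinct and bad, where $J=nM$.
We use twice that the values of a uniformly random affine map are uniform and pairwise independent.

{\em Restricting the parameters.}
Let $\alpha$ be a random affine map from $\bF^{K+1}$ to the parameter space.
By Chebyshev's inequality, its image misses a given set of density at least $q^{-K}$ with probability at most $1/q$.
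As $q>J$, we can fix $\alpha$, points $v_i\in\bF^{K+1}$ and vectors $\xi_i\in N_{t_i}$ such that
\[
\gamma_i:=\widehat{\varphi_{\alpha(v_i)}}(\xi_i)\quad\text{satisfies}\quad|\gamma_i|\ge q^{-K/2}\qquad(1\le i\le J).
\]
Let $\rho$ be the dimension of the span of $\xi_1,\dots,\xi_J$.
We show that $\rho\le M$, which contradicts \eqref{eq:condense}.

{\em Sampling the coefficients.}
Let $\beta:\bF^{K+3}\to\bF^n$ be a random affine map.
For $u\in\bF^n$ define
\[
P_u(\tau,z,v):=H\big(\tau u+\beta(z),\alpha(v)\big).
\]
This polynomial has $2K+5$ variables and degree at most $d+1$.
So it has at most $(2K+6)^{d+1}\le M$ coefficients.
For $c\in\bF$ put
\[
\theta_{i,c}(u):=\E_z\psi\big(P_u(c,z,v_i)-\xi_i\cdot\beta(z)\big).
\]
Over the choice of $\beta$, this has mean $\psi(c\,\xi_i\cdot u)\gamma_i$ and variance at most $q^{-K-3}$.
Hence the inequality
\begin{equation}\label{eq:close}
\big|\theta_{i,c}(u)-\psi(c\,\xi_i\cdot u)\gamma_i\big|<q^{-K/2-1}
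\end{equation}
fails with probability at most $1/q$.
Fix a basis of $\bF$ over $\bF_p$; it has at most $\log_2q$ elements.
Since $J(\log_2q)/q\le1/2$, we can fix $\beta$ and a set $X\subseteq\bF^n$ of density at least $1/2$, such that \eqref{eq:close} holds for all $u\in X$, all $i$, and all $c$ in the basis.

{\em Counting.}
Let $u,u'\in X$ have $P_u=P_{u'}$.
Then $\theta_{i,c}(u)=\theta_{i,c}(u')$, so \eqref{eq:close} gives
$|\psi(c\,\xi_i\cdot u)-\psi(c\,\xi_i\cdot u')|<2/q$.
Distinct $p$-th roots of unity are at distance at least $4/p\ge4/q$, so the two values are equal.
This holds for all $c$ in a basis, and hence $\xi_i\cdot u=\xi_i\cdot u'$ for every $i$.

Thus, on $X$, the vector $(\xi_i\cdot u)_{i\le J}$ is determined by $P_u$, and takes at most $q^M$ values.
It is also a linear function of $u$ of rank $\rho$, so it takes at least $q^\rho/2$ values on $X$.
As $q>2$, we get $\rho\le M$.
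\end{proof}

We now bound the whole mass $\sigma_t(H):=\E_w\nu_w(N_t)$.

\begin{lemma}[Total mass]\label{lem:mass}
If $H$ is a family of order $j$, then $\sigma_t(H)\le2q^{-K/2^j}$ for all but at most $jnM$ values of $t$.
\end{lemma}
\begin{proof}
We use induction on $j$.
If $j=0$ then each $\varphi_w$ is constant, and $\sigma_t(H)=0$.

For $j\ge1$ put $H':=H(x+y,w)-H(x,w)$.
This is a family of order $j-1$; denote its Fourier measures by $\nu_{w,y}$.
The Fourier coefficient of $\varphi_w^{y,0}$ at $\eta$ is
$\sum_\xi\widehat{\varphi_w}(\xi)\overline{\widehat{\varphi_w}(\xi-\eta)}\psi(\xi\cdot y)$.
Parseval's identity in $y$ therefore gives
\[
\E_y\nu_{w,y}(\eta)=\sum_\xi\nu_w(\xi)\,\nu_w(\xi-\eta).
\]
The difference of two distinct elements of $N_t$ lies in $N_t$.
Separating the diagonal terms of $\nu_w(N_t)^2$, we obtain
\[
\nu_w(N_t)^2\ \le\ \sum_{\xi\in N_t}\nu_w(\xi)^2+\E_y\nu_{w,y}(N_t).
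\]
If $t$ is not bad for $H$, then the first term on the right has mean at most $2q^{-K}$.
If $t$ is also not exceptional for $H'$, then
\[
\sigma_t(H)^2\ \le\ 2q^{-K}+\sigma_t(H')\ \le\ 4q^{-K/2^{j-1}}.
\]
By Lemma~\ref{lem:heavy} and induction, we have excluded at most $nM+(j-1)nM$ values of $t$.
\end{proof}

\subsection{Variable reduction: Proof of Theorem~\ref{thm:hit}}

For $\vt=(t_1,\dots,t_d)\in S^d$, define the linear map
\[
A_\vt:\bA^{dM}\to\bA^n,\qquad(y_1,\dots,y_d)\mapsto A_{t_1}y_1+\dots+A_{t_d}y_d.
\]

\begin{lemma}[Linear reduction]\label{lem:linear}
Let $\bF=\bF_q$ contain $\omega$ and $S$, with $q$ sufficiently large in terms of $n,d,s$.
Put $\delta:=2q^{-K/2^d}$.
Let $h_1,\dots,h_s$ be polynomials over $\bF$ of degree at most $d$, with a common root in $\bF^n$.
\begin{enumerate}
\item For some $\vt\in S^d$, the system $\vh\circ A_\vt$ has a root in $\bF^{dM}$.
\item Let $\vt$ be as in (1), and let $Y\in\bF^{dM}$ be a random vector of bias at most $\sqrt\delta$.
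Then the sum of $d$ independent copies of $Y$ is a root of $\vh\circ A_\vt$ with positive probability.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the following claim by induction on $j\le d$.
For any collection of at most $4^{d-j}$ families of order $j$, there are $t_1,\dots,t_j\in S$ such that every family in the collection satisfies
\begin{equation}\label{eq:fool}
\E_w\err_{Z_j}(\varphi_w)\ \le\ 5\,\delta^{1/2^j}.
\end{equation}
Here $Z_j:=\sum_{i\le j}A_{t_i}y_i$, with independent uniform $y_i\in\bF^M$.

For $j=0$, the functions $\varphi_w$ are constant and the error is zero.
Let $j\ge1$.
Since $|S|>4^{d-j}jnM$, Lemma~\ref{lem:mass} gives a $t_j\in S$ with $\sigma_{t_j}(H)\le\delta$ for every $H$ in the collection.
Each $H$ yields four families \eqref{eq:derived} of order $j-1$, by taking each of $L,L'$ to be $A_{t_j}$ or the identity.
Choose $t_1,\dots,t_{j-1}$ by induction, for all these derived families together.

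Apply Lemma~\ref{lem:viola} to $\varphi_w$, with $Z=Z_{j-1}$ and $Y=A_{t_j}y_j$.
For $\xi\ne0$, the value $\E\psi(\xi\cdot Y)$ is $1$ if $\xi\in N_{t_j}$ and $0$ otherwise.
Averaging over $w$, and using $\delta\le1$, we get
\[
\Big(\E_w\err_{Z_j}(\varphi_w)\Big)^2\ \le\ \delta+4\cdot5\,\delta^{1/2^{j-1}}\ \le\ 25\,\delta^{1/2^{j-1}}.
\]
This proves the claim.

Now take $H:=\sum_iw_ih_i(x)$, a family of order $d$.
The function $\E_w\varphi_w$ is the indicator of the set of roots of $\vh$.
So \eqref{eq:fool} gives
\[
\Big|\Pr[\vh(Z_d)=0]-\Pr_x[\vh(x)=0]\Big|\ \le\ 5\,\delta^{1/2^d}\ \le\ 10\,q^{-sd-1}.
\]
The second probability is at least $q^{-sd}$ by Theorem~\ref{thm:warning}.
Hence the first is positive, which proves (1).

Part (2) is Viola's theorem combined with Theorem~\ref{thm:warning}.
Indeed, for this $Y$ the first sum in Lemma~\ref{lem:viola} is at most $\delta$ for every $\varphi$.
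The same induction then gives \eqref{eq:fool} for all families on $\bF^{dM}$, with $Z_j$ a sum of $j$ copies of $Y$.
We conclude as above, with $\vh\circ A_\vt$ in place of $\vh$.
\end{proof}

To use part (2), we need a small-bias vector that is a low-degree function of few variables.
We obtain it by iterating the rank-metric codes of \cite{Roth,FS}.

\begin{lemma}[Small-bias map]\label{lem:gamma}
There is an explicit polynomial map $\Gamma:\bA^{2R(d+2)}\to\bA^{dM}$, of degree at most $d+2$ and with coefficients in $\bZ[\omega]$, such that the following holds.
Over any $\bF_q$ in which $\omega$ has order at least $2R$, the value of $\Gamma$ at a uniform point has bias at most $(d+1)q^{-R}$.
\end{lemma}
\begin{proof}
Let $a\ge2R$.
Identify a bilinear form $\sum c_{ij}y_iv_j$ on $\bA^a\times\bA^{2R}$ with the polynomial $\sum c_{ij}T^iU^j$, where $0\le i<a$ and $0\le j<2R$.
Let $\Phi_a(y,v)$ be the bilinear map whose $(a-R)R$ coordinates are the linearly independent forms
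\[
T^iU^j\prod_{b=0}^{R-1}(U-\omega^bT),\qquad0\le i<a-R,\quad0\le j<R.
\]
Every nonzero linear combination $P$ of these forms has rank greater than $R$.
Otherwise $P=\sum_{i=1}^\rho\eta_i(T)\xi_i(U)$ with $1\le\rho\le R$, the $\eta_i$ nonzero and the $\xi_i$ linearly independent.
Then $\sum_i\eta_i(T)\xi_i(\omega^bT)=0$ for all $b<\rho$, contrary to Lemma~\ref{lem:wronskian}.

Suppose $Y\in\bF_q^a$ has bias at most $\varepsilon$, and $v$ is uniform and independent of $Y$.
For $\xi\ne0$, averaging over $v$ gives $\E\psi(\xi\cdot\Phi_a(Y,v))=\Pr[Y\in W]$, where $W$ is the left kernel of the form $\xi\cdot\Phi_a$.
As $W$ has codimension greater than $R$,
\[
\Pr[Y\in W]=\E_{\eta\in W^\perp}\E_Y\psi(\eta\cdot Y)\le q^{-R}+\varepsilon.
\]

Let $\Gamma_1$ be the identity map of $\bA^{2R}$, which has bias zero.
If $\Gamma_i$ has $a_i$ coordinates, put $\Gamma_{i+1}(u,v):=\Phi_{a_i}(\Gamma_i(u),v)$.
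Each step adds $2R$ variables, raises the degree by at most one, and raises the bias by at most $q^{-R}$.
Also $a_{i+1}=(a_i-R)R\ge a_iR/2=3Ka_i$, so that $a_{d+2}\ge2RM\ge dM$.
Let $\Gamma$ consist of the first $dM$ coordinates of $\Gamma_{d+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
For $\vt\in S^d$ consider the map
\[
G_\vt(u_1,\dots,u_d):=A_\vt\big(\Gamma(u_1)+\dots+\Gamma(u_d)\big).
\]
It has degree at most $d+2$, and it has $N:=2Rd(d+2)$ variables.
Let $\cG(n,d,s)$ consist of all maps obtained from some $G_\vt$ by keeping $\ell=d(d+2)s$ of its variables and setting the others to zero.

We have $N/\ell=12K/s\le24d\,4^d$, and $\log M=O(d^2+d\log s)$.
Therefore
\[
|\cG(n,d,s)|\ \le\ |S|^d\binom N\ell\ \le\ |S|^d(3N/\ell)^\ell\ \le\ n^d\,2^{O(d^3s)}.
\]
Given $\omega$ and $S$, a member of the family can be evaluated at a point in $n2^{O(d^3s)}$ operations.

Suppose first that $\omega$, $S$, the coefficients of $\vh$ and the coordinates of a root all lie in a finite field.
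Pass to an extension $\bF_q$ so large that Lemma~\ref{lem:linear} applies and $(d+1)q^{-R}\le\sqrt\delta$.
By Lemmas~\ref{lem:linear} and~\ref{lem:gamma}, some system $\vh\circ G_\vt$ has a root.
It consists of $s$ polynomials of degree at most $d(d+2)$.
By Lemma~\ref{lem:sparse}, it has a root over $\overline{\bF_q}$ with at most $\ell$ nonzero coordinates.
So $\vh\circ G$ has a root for some $G\in\cG(n,d,s)$.

Now let $k$ be arbitrary.
Suppose that $\vh$ has a root $a$, but no $\vh\circ G$ has one.
For each $G$ choose an identity $1=\sum_ic_{G,i}\cdot(h_i\circ G)$.
Let $\Lambda\subseteq k$ be the ring generated by the following finitely many elements:
\begin{itemize}
\item the coefficients of all $h_i$ and $c_{G,i}$, and the coordinates of $a$;
\item $\omega^{\pm1}$, and $(\omega^i-1)^{-1}$ for $1\le i<\max(n,2R)$;
\item the elements of $S$, and the inverses of their nonzero differences.
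\end{itemize}
The quotient of a finitely generated $\bZ$-algebra by a maximal ideal is a finite field.
In such a quotient of $\Lambda$, the conditions on $\omega$ and $S$ still hold, and $a$ is still a root.
Each $G$ reduces to the map built from the images of $\omega$ and $S$, and each chosen identity remains valid.
This contradicts the previous paragraph.
\end{proof}

The same specialization, using only Lemma~\ref{lem:linear}(1), shows that the maps $A_\vt$ form the linear family described after Theorem~\ref{thm:hit}.

\subsection{Radical membership: Proof of Theorem~\ref{thm:main}}

Over $\bQ$ we take $\omega=2$, and let $S$ be an initial segment of the positive integers.
If $k_0$ is finite and has fewer than $|S|$ elements, we find an extension of size between $|S|$ and $|S|^2$ by exhaustive search.
In a finite field with at least $|S|$ elements, a suitable $\omega$ is found by trying at most $|S|^2$ elements.
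This preparation takes time $n^{O(1)}2^{O(d^3s)}$.

\begin{lemma}[Few generators]\label{lem:few}
Given $s$ blackboxes $h_1,\dots,h_{s-1},g$ of degree at most $d$, one can decide deterministically whether $g\in\sqrt{\ideal{h_1,\dots,h_{s-1}}}$ in time $n^{d+O(1)}2^{O(d^3s)}$.
In characteristic $p$ there is a further factor $p^{O(d^2s)}$.
\end{lemma}
\begin{proof}
For each $G\in\cG(n,d,s)$, consider the Rabinowitsch system
\begin{equation}\label{eq:rab}
h_1\circ G=\dots=h_{s-1}\circ G=1-y\cdot(g\circ G)=0
\end{equation}
in $\ell+1$ variables.
A root of any of these systems gives a point of $V(h_1,\dots,h_{s-1})$ at which $g\ne0$.
Conversely, let $a$ be such a point.
Theorem~\ref{thm:hit}, applied to $h_1,\dots,h_{s-1},g-g(a)$, shows that \eqref{eq:rab} has a root for some $G$.
So $g$ lies in the radical exactly when none of the systems \eqref{eq:rab} has a root.

The polynomials $h_i\circ G$ and $g\circ G$ have degree at most $D:=d(d+2)$.
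We interpolate them on a grid of $(D+1)^\ell$ points, and apply Lemma~\ref{lem:small}.
Since $\ell=sD=O(d^2s)$, this costs $n2^{O(d^3s)}$ operations for each $G$, times $p^{O(d^2s)}$ in characteristic $p$.
\end{proof}

It remains to reduce the number of generators.
In \cite{GS} it is shown that $r+1$ random linear combinations of the $f_i$ have the same zeroset as the $f_i$.
We allow twice as many, and can then find them deterministically.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a set $B$ of $d+1$ field elements, extending a small finite field once if necessary.
Over $\bQ$ take $B=\{0,\dots,d\}$.
We read $f_1,\dots,f_m$ in turn.
We maintain a list $\vh$ of linear combinations of the polynomials read so far, having the same zeroset as those polynomials.
Initially the list is empty.

In each round, append the next input to the list, and let $s$ be the new length.
For each nonzero $b\in B^s$, pick an index $j$ with $b_j\ne0$, and form
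\[
\vh^b:=(b_jh_i-b_ih_j)_{i\ne j}.
\]
Use Lemma~\ref{lem:few} to test whether $h_j\in\sqrt{\ideal{\vh^b}}$.
If so, then $V(\vh^b)=V(\vh)$, because $\ideal{\vh}=\ideal{\vh^b,h_j}$.
In that case replace $\vh$ by the shorter list $\vh^b$, and end the round.
If no $b$ passes the test, keep $\vh$.

We claim that some $b$ passes whenever $s\ge2r+3$.
Let $C\subseteq\bA^s$ be the closure of the image of $(\tau,x)\mapsto\tau\vh(x)$.
The coordinates of this map have degree at most $d+1$ and transcendence degree at most $r+1$.
By Theorem~\ref{thm:bezout},
\[
|C\cap B^s|\le(d+1)^{2r+2}<|B^s|.
\]
Take $b\in B^s\setminus C$; it is nonzero since $0\in C$.
If $\vh^b(x)=0$ and $h_j(x)\ne0$, then $b=(b_j/h_j(x))\,\vh(x)$ would lie in $C$.
So $h_j$ vanishes on $V(\vh^b)$, which proves the claim.

Hence the list has at most $2r+2$ members at the end of each round, although the algorithm never uses $r$.
After the last round, one more application of Lemma~\ref{lem:few} decides whether $g\in\sqrt{\ideal{\vh}}=\sqrt{\ideal{\vf}}$.

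In total there are at most $m(d+1)^{2r+3}+1$ applications of Lemma~\ref{lem:few}, each with $s\le2r+3$.
We store each member of the list by its $m$ coefficients, so evaluating it costs $O(m)$ operations and blackbox calls.
The time is therefore $m^2n^{d+O(1)}2^{O(d^3r)}$, times $p^{O(d^2r)}$ in characteristic $p$.
\end{proof}

Over $\bQ$, the query points have integer coordinates of $n^{O(1)}2^{O(d^3r)}$ bits, and the stored coefficients have $O(m\log(2d))$ bits.
So for explicitly given inputs, the bit complexity is polynomial in the input size and the stated bound.

Over an arbitrary field, we can decide \eqref{eq:rab} by linear algebra in place of Lemma~\ref{lem:small}.
The system has $s\le\ell+1$ equations of degree at most $D+1$.
If it has no root, then it has a Nullstellensatz certificate of degree at most $(D+1)^s$ \cite[Thm.~1.1]{Jel}.
Searching for one takes $(D+1)^{O(s\ell)}\le2^{O(d^3s^2)}$ operations.
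This proves Remark (2) after Theorem~\ref{thm:main}.

\subsection{Lower bound: Proof of Proposition~\ref{prop:lb}}

\begin{proof}
Run the algorithm on the polynomial $1$, which has no root.
The polynomials $P$ of degree at most $d$ with $P(0)=0$ form a $k_0$-space of dimension $\binom{n+d}d-1$.
Vanishing at a point over an extension of degree $e$ imposes at most $e$ linear conditions on $P$.
So if fewer than $\binom{n+d}d-1$ elements are read, then some nonzero $P$ in this space vanishes at every query point.
The algorithm gives the same answer on $1+P$, which is nonconstant and therefore has a root.
\end{proof}

\section{Conclusion}

For bounded degree, blackbox radical membership has a deterministic algorithm that is polynomial in the number of variables and single-exponential in the transcendence degree.
We have not settled the following questions.

\begin{itemize}
\item Can one achieve deterministic time polynomial in $m$, $\binom{n+d}d$ and $d^r$, uniformly in $d$?
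This would replace $2^{O(d^3r)}$ by $d^{O(r)}$, and match both \cite{GS} and Proposition~\ref{prop:lb} for all degrees.
\item Can the maps of Theorem~\ref{thm:hit} be taken to be affine maps in $O(s)$ variables, with a family of comparable size?
\end{itemize}

\appendix
\section{Tools for small systems in positive characteristic}\label{app:small}

We prove Lemma~\ref{lem:small} over a finite field $\bF$ of characteristic $p$.
The method combines two known ideas.
Frobenius decides the vanishing of local cohomology \cite{Lyu,Zha,KZ}, and Cartier operators contract degrees \cite{And}.

\smallskip
{\bf The complex.}
Let $\cO:=\bF[x_1,\dots,x_\ell]$ and $I:=\ideal{h_1,\dots,h_s}$, and discard any $h_i$ that is zero.
For $J\subseteq[s]$ put $h_J:=\prod_{i\in J}h_i$.
The \v Cech complex is $\bigoplus_{J\subseteq[s]}\cO[1/h_J]$, graded by $|J|$.
Its differential $\partial$ is a signed sum of inclusions, and its cohomology is the local cohomology $H_I^\bullet(\cO)$.
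This vanishes if $I=\cO$, and is otherwise nonzero in degree $\operatorname{grade}I$ \cite[Lectures 7 and 9]{24h}.
So the $h_i$ have no common root exactly when the complex is exact.

\smallskip
{\bf The operators.}
Each rational function $\zeta$ has a unique expansion
\begin{equation}\label{eq:cartier}
\zeta=\sum_{a\in\{0,\dots,p-1\}^\ell}x^a\,\kappa_a(\zeta)^p.
\end{equation}
The maps $\kappa_a$ are additive, preserve $\cO$, and satisfy $\kappa_a(\eta^p\zeta)=\eta\,\kappa_a(\zeta)$.
Put $\deg(P/Q):=\deg P-\deg Q$.
Writing $\zeta$ with a $p$-th power as its denominator shows that
\begin{equation}\label{eq:contract}
\deg\kappa_a(\zeta)\le(\deg\zeta)/p,\qquad\kappa_a\big(h_J^{-e}\cO\big)\subseteq h_J^{-\lceil e/p\rceil}\cO.
\end{equation}
Thus the $\kappa_a$ act componentwise on the complex.
They commute with $\partial$, and so does the componentwise $p$-th power.

Let $\cT$ be the space of cochains whose $J$-component lies in $h_J^{-1}\cO$ and has degree at most $0$, for every $J$.
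It is a subcomplex, of dimension at most $2^s\binom{\ell+sD}\ell$.
By \eqref{eq:contract}, each $\kappa_a$ preserves $\cT$, and any given cochain is sent into $\cT$ by all sufficiently long compositions of the $\kappa_a$.

\smallskip
{\bf The test.}
Let $W_0$ be the space of cocycles in $\cT$, and put
\[
W_{j+1}:=\partial\cT+\sum_a\kappa_a(W_j).
\]
These are $\bF$-subspaces, because $\bF$ is perfect.
They decrease, so they reach a limit $W_\infty$ within $\dim\cT$ steps.
Also, $W_j$ is the sum of $\partial\cT$ and the images of $W_0$ under all $j$-fold compositions.
We claim that the \v Cech complex is exact if and only if $W_\infty=\partial\cT$.

Suppose that it is exact.
Write each element of a basis of $W_0$ as $\partial y$.
For large $j$, every $j$-fold composition $\kappa$ sends each of these $y$ into $\cT$.
Then $\kappa(\partial y)=\partial\kappa(y)\in\partial\cT$, and so $W_j=\partial\cT$.

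Conversely, let $z_0$ be a cocycle that is not a coboundary.
If $\kappa_a(z_0)=\partial y_a$ for all $a$, then \eqref{eq:cartier} would give $z_0=\partial\big(\sum_ax^ay_a^p\big)$.
So some $z_1=\kappa_a(z_0)$ is again a cocycle that is not a coboundary.
Continue in this way to get $z_2,z_3,\dots$.
Some $z_i$ lies in $\cT$, and then $z_{i+j}\in W_j\setminus\partial\cT$ for every $j$.
This proves the claim.

\smallskip
{\bf The cost.}
There are $p^\ell$ operators, and we apply them using $\kappa_a(P/h_J)=\kappa_a(Ph_J^{p-1})/h_J$.
The polynomials involved have degree at most $psD$, so they have at most $\binom{\ell+psD}\ell\le p^\ell2^{\ell+sD}$ monomials.
The images of a basis of $W_j$ span $\kappa_a(W_j)$.
Gaussian elimination therefore computes $W_\infty$ in time $p^{O(\ell+sD)}$. \qed

\end{document}
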